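\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ind}{\mathbf{1}_{\mathcal{A}}}

\title[Sums of two squares in translates of an infinite set]{An elementary proof of McGrath's theorem on sums of two squares in translates of an infinite set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $h_1,h_2,\ldots$ be distinct integers. We give a short proof that some subsequence has the following property: each of its initial segments has infinitely many translates made up of sums of two squares. McGrath proved this for admissible sets of multiples of $4$, and deduced a conjecture of Jakobson concerning quantum limits on flat tori. Our sieve weight is a product of classical Selberg weights in one variable, and the only fact we use about the distribution of primes is Mertens' estimate for the class $3$ modulo $4$.
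\end{abstract}

\maketitle

\section{Introduction}

A set of integers, finite or infinite, is called \emph{admissible} if it misses a residue class modulo every prime. The analogue of the prime $k$-tuples conjecture for sums of two squares predicts that a finite set has infinitely many translates made up of sums of two squares, unless a congruence forbids it. Hooley~\cite{Hooley} proved this for sets of at most three elements. The general case is open; see~\cite{Freiberg} for a recent account.

More can be said if we start from an infinite set and may pass to an infinite subset. The following is the main theorem of McGrath~\cite[Theorem 1.4]{McGrath}.

\begin{theorem}[McGrath]\label{theo:McGrath}
For every infinite admissible set $\{h_1,h_2,\ldots\}$ of multiples of $4$, one can find natural numbers $a_1<a_2<\cdots$ and $n_1<n_2<\cdots$ for which all the numbers $n_k+h_{a_j}$ with $j\leq k$ are sums of two squares.
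\end{theorem}

Its purpose was to settle a conjecture of Jakobson~\cite[Conjecture 8.2]{Jak}, in the following form~\cite[Theorem 1.3]{McGrath}. Here $r_2(n)$ counts the pairs $(x,y)\in\mathbb{Z}^2$ with $x^2+y^2=n$.

\begin{theorem}[McGrath]\label{theo:Jak}
One can find natural numbers $a_1<a_2<\cdots$ and $M_1<M_2<\cdots$ such that $M_k-a_j^2$ is a sum of two squares whenever $j\leq k$, the sequence $r_2(a_j)$ is strictly increasing, and the power of $2$ dividing $a_j$ is bounded.
\end{theorem}

One consequence is that a quantum limit on $\mathbb{R}^3/\mathbb{Z}^3$ need not be a trigonometric polynomial; see~\cite[Section 3]{McGrath} for this and other applications.

In this paper we give an elementary proof of both theorems. Let $\cA$ be the set of natural numbers all of whose prime factors are congruent to $1$ modulo $4$. By the two squares theorem, every element of $\cA$ is a sum of two squares. The next statement therefore contains Theorem~\ref{theo:McGrath}.

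\begin{theorem}\label{theo:main}
For every sequence $h_1,h_2,\ldots$ of distinct integers, there are natural numbers $a_1<a_2<\cdots$ and $n_1<n_2<\cdots$ such that $n_k+h_{a_j}\in\cA$ whenever $j\leq k$.
\end{theorem}

McGrath's proof uses Maynard--Tao weights and asymptotic formulae for the first two moments of a damped form of $r_2$. These require power-saving estimates for $r_2(n)$, $r_2(n)r_2(n+h)$ and $r_2(n)^2$ in arithmetic progressions, together with the Selberg--Delange method.

The shortest earlier route to Theorem~\ref{theo:McGrath} that we know is through the work of Tao and Ziegler~\cite[Theorem 1.5 and Proposition 5.1]{TZ}. They obtained the analogue for primes, and their sieve can be run with $n\equiv1\pmod 4$. They showed that upper bounds for pair correlations are enough, and suggested that this could also be combined with McGrath's sieve. Their proof relies on the Bombieri--Vinogradov theorem, the multidimensional sieve asymptotics of~\cite{Poly}, and the test functions of~\cite{Maynard,BFM}.

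We keep the limiting argument of Tao and Ziegler, in a form without bins, and replace the sieve. None of the analytic results just listed is needed. All our sieve sums are evaluated by a single lemma, which is proved with the Chinese remainder theorem, and their main terms are bounded using Mertens' estimate~\eqref{eq:Mertens}.

\begin{remark}
The contribution of this paper is the proof. The extra generality of Theorem~\ref{theo:main} costs only the pigeonhole argument in Lemma~\ref{lemma:pigeonhole}, which could equally be added to the earlier proofs. In the other direction, the method of~\cite{McGrath} finds an $h_{a_j}$ in every one of a prescribed sequence of large bins, a refinement applied in~\cite{KK}. This is not part of Theorem~\ref{theo:McGrath}, and we do not recover it.
\end{remark}

\section{Outline of the sieve ideas}

This section gives the motivation and the sources of the argument. The proofs do not depend on it.

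\subsection{What the sieve must provide}
For each $k$ we construct a large random integer $\mathbf{n}$ such that, for distinct $i,j\leq k$,
\[
\mathbb{P}(\mathbf{n}+h_i\in\cA)\gg\frac1i,\qquad
\mathbb{P}(\mathbf{n}+h_i\in\cA,\ \mathbf{n}+h_j\in\cA)\ll\frac1{ij},
\]
with constants independent of $k$. Since $\sum 1/i$ diverges, a Borel--Cantelli argument in the style of Kochen and Stone~\cite{KS} shows that, in the limit $k\to\infty$, infinitely many of these events occur together with positive probability. The passage to the limit is taken from~\cite[Section 3]{TZ}. The removal of null sets which completes it is the device behind Bergelson's intersectivity lemma~\cite{Berg}.

\subsection{A product of Selberg weights}
Suppose that we sieve $n+h_i$, for $n$ of size $N$, by the primes $3$ modulo $4$, using a Selberg weight of length $N^{t_i}$. This sieve has dimension $1/2$, so it gives the event $n+h_i\in\cA$ a probability of order $\sqrt{t_i}$. We need $\sum t_i$ to be small and $\sum\sqrt{t_i}$ to diverge, and we take $t_i=1/(1000i^2)$. For primes the same weights would give $t_i$ in place of $\sqrt{t_i}$, and the two requirements would conflict. The square root gain was exploited by Maynard~\cite{MaynardS}, and the idea of sharing the available length unequally among infinitely many shifts is McGrath's.

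\subsection{Detecting sums of two squares}
If a natural number $m\equiv1\pmod4$ is not in $\cA$, then it has a prime factor $q\equiv3\pmod4$ with $q\leq\sqrt m$. This observation is familiar from the half-dimensional sieve~\cite{Iwaniec}. As in Selberg's lower bound sieve (see~\cite[Chapter 7]{FI}), we obtain a minorant for $\cA$ by subtracting from a Selberg weight one term for each possible $q$.

We write the weight in its classical expansion in Ramanujan sums, which are orthogonal. In this basis each subtracted term can be taken to be a square of the same shape as the weight itself, with all coefficients $0$ or $1$. For this reason one mean value lemma covers everything, and no change of variables is needed.

\subsection{Outline of the paper}
Section~\ref{section:Jak} deduces Theorem~\ref{theo:Jak}. Sections~\ref{section:notation} and~\ref{section:prelim} contain notation and preliminaries. In Section~\ref{section:setup} we define the weights and reduce Theorem~\ref{theo:main} to three lemmas, which are proved in Sections~\ref{section:onevariable} and~\ref{section:mean}.

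\section{Proof of Jakobson's conjecture}\label{section:Jak}

\begin{proof}[Proof of (Theorem~\ref{theo:main} $\Rightarrow$ Theorem~\ref{theo:Jak})]
As in~\cite{McGrath}, we use powers of $5$. Theorem~\ref{theo:main} with $h_i=-5^{2i}$ gives increasing sequences $i_j$ and $M_k$ with $M_k-5^{2i_j}\in\cA$ for $j\leq k$. The numbers $a_j=5^{i_j}$ are odd, and $r_2(a_j)=4(i_j+1)$ is strictly increasing.
\end{proof}

\section{Notation}\label{section:notation}

The letter $p$ always denotes a prime. We write $\varphi$ for Euler's function, $\omega(d)$ for the number of distinct prime factors of $d$, and $\ind$ for the indicator function of $\cA$. Random integers are set in boldface. From Section~\ref{section:setup} onwards the integers $h_1,\ldots,h_k$ are fixed and $N$ is large in terms of them. Implied constants may then depend on $k$, and $o(1)$ refers to $N\to\infty$. Every constant whose independence of $k$ matters is given numerically.

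\section{Preliminaries}\label{section:prelim}

\subsection{Passing to an admissible subsequence}

\begin{lemma}\label{lemma:pigeonhole}
Every sequence $h_1,h_2,\ldots$ of distinct integers has an admissible subsequence whose terms are all congruent modulo $4$.
\end{lemma}

\begin{proof}
Choose infinite sets of indices $I_1\supseteq I_2\supseteq\cdots$ such that $h_i$ is constant modulo $4\cdot(j+1)!$ for $i\in I_j$. Then choose $i_1<i_2<\cdots$ with $i_j\in I_j$. All the $h_{i_j}$ agree modulo $4$. Those with $j\geq p-1$ agree modulo $p$, so the subsequence meets at most $p-1$ classes modulo $p$.
\end{proof}

\subsection{A second moment criterion}

\begin{prop}\label{prop:criterion}
Let $h_1,h_2,\ldots$ be integers and let $c>0$. Suppose that for every $k\geq1$ there is a random integer $\mathbf{n}_k\geq k$ such that
\begin{equation}\label{eq:criterion}
\begin{aligned}
\mathbb{P}(\mathbf{n}_k+h_i\in\cA)&\geq \frac ci &&(1\leq i\leq k),\\
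\mathbb{P}(\mathbf{n}_k+h_i\in\cA,\ \mathbf{n}_k+h_j\in\cA)&\leq\frac1{ij} &&(1\leq i<j\leq k).
\end{aligned}
\end{equation}
Then the conclusion of Theorem~\ref{theo:main} holds for $h_1,h_2,\ldots$.
\end{prop}

\begin{proof}
Let $\nu_k$ be the distribution of $(\ind(\mathbf{n}_k+h_i))_{i\geq1}$ in the compact metrisable space $\{0,1\}^{\mathbb{N}}$. Some subsequence of the $\nu_k$ converges weakly to a probability measure $\nu$. Put $E_i=\{x:x_i=1\}$. A finite intersection $E$ of these sets is both open and closed, so $\nu_k(E)\to\nu(E)$ along the subsequence. In particular $\nu(E_i)\geq c/i$ and $\nu(E_i\cap E_j)\leq1/(ij)$ for all $i\neq j$.

Let $s_M=\sum_{M<i\leq e^cM}1/i$, which tends to $c$ as $M\to\infty$. The first two terms of inclusion--exclusion, applied to this range of $i$, give
\[
\nu\Big(\bigcup_{i>M}E_i\Big)\geq cs_M-\frac{s_M^2}{2}\longrightarrow\frac{c^2}{2}.
\]
Hence the points lying in infinitely many $E_i$ form a set of positive measure. There are only countably many finite intersections of the $E_i$, so some such point $x$ lies in none of those of measure zero.

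Let $a_1<a_2<\cdots$ be the indices $i$ with $x\in E_i$. For each $l$, the set $E_{a_1}\cap\cdots\cap E_{a_l}$ contains $x$ and so has positive $\nu$-measure. It therefore has positive $\nu_k$-measure for infinitely many $k$. As $\mathbf{n}_k\geq k$, there are arbitrarily large $n$ with $n+h_{a_1},\ldots,n+h_{a_l}\in\cA$. We may thus choose $n_1<n_2<\cdots$ in turn.
\end{proof}

\subsection{Sums over primes}
Mertens' estimate for the class $3$ modulo $4$ (see~\cite[Corollary 4.12]{MV}) states that
\begin{equation}\label{eq:Mertens}
\sum_{\substack{p\leq x\\ p\equiv3\ (\mathrm{mod}\ 4)}}\frac{\log p}{p}=\frac12\log x+O(1)\qquad(x\geq1).
\end{equation}
By subtraction and by partial summation respectively, it gives
\begin{align}
\sum_{\substack{x<p\leq y\\ p\equiv3\ (\mathrm{mod}\ 4)}}\frac{\log p}{p-1}&\leq\frac12\log\frac yx+O(1)&&(0<x\leq y),\label{eq:M1}\\
\sum_{\substack{x<p\leq y\\ p\equiv3\ (\mathrm{mod}\ 4)}}\frac1{p-1}&=\frac12\log\frac{\log y}{\log x}+O\Big(\frac1{\log x}\Big)&&(2\leq x\leq y).\label{eq:M2}
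\end{align}

\section{The sieve set-up}\label{section:setup}

Fix distinct integers $h_1,\ldots,h_k$ which form an admissible set and are all congruent modulo $4$. We remove the small primes in the usual way. Put
\[
D_0=\sqrt{\log N},\qquad W=4\prod_{2<p\leq D_0}p\leq 4D_0^{D_0}=N^{o(1)}.
\]
Choose $v_0$ so that each $v_0+h_i$ is coprime to $W$ and congruent to $1$ modulo $4$, and let
\[
\cN=\{n:N\leq n<2N,\ n\equiv v_0\ (\mathrm{mod}\ W)\}.
\]

Let $\cP$ be the set of primes $p>D_0$ with $p\equiv3\pmod4$. Let $\cD$ be the set of squarefree numbers with all prime factors in $\cP$, including $1$, and put $\cD(x)=\{d\in\cD:d\leq x\}$. For $p\in\cP$ and $d\in\cD$ define the normalised Ramanujan sums
\[
\psi_p(m)=\begin{cases}-1&\text{if }p\mid m,\\ 1/(p-1)&\text{if }p\nmid m,\end{cases}
\qquad\qquad \psi_d(m)=\prod_{p\mid d}\psi_p(m).
\]
For a finite set $\cF\subseteq\cD$ put
\[
L_{\cF}(m)=\sum_{d\in\cF}\psi_d(m),\qquad G(\cF)=\sum_{d\in\cF}\frac1{\varphi(d)}.
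\]
When $\cF=\cD(x)$ we abbreviate these to $L_x(m)$ and $G(x)$. An element of $\cA$ has no prime factor in $\cP$, so
\begin{equation}\label{eq:constant}
L_x(m)=G(x)\qquad(m\in\cA).
\end{equation}
Our weight is
\[
w(n)=\prod_{i=1}^kL_{R_i}(n+h_i)^2,\qquad R_i=N^{1/(1000i^2)}.
\]

\begin{prop}[Sieve estimates]\label{prop:sieve}
For large $N$ we have $\sum_{n\in\cN}w(n)>0$, and a random element $\mathbf{n}_k$ of $\cN$, chosen with probability proportional to $w$, satisfies~\eqref{eq:criterion} with $c=10^{-4}$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
By Lemma~\ref{lemma:pigeonhole} we may assume that the sequence is admissible and constant modulo $4$. For each $k$, apply Proposition~\ref{prop:sieve} to $h_1,\ldots,h_k$ with a sufficiently large $N\geq k$. Then apply Proposition~\ref{prop:criterion}.
\end{proof}

Proposition~\ref{prop:sieve} follows from three lemmas. To state them, put
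\[
R=N^{0.24},\qquad \cQ=\{q\in\cP:q\leq2\sqrt N\},\qquad V=\prod_{p\in\cP,\ p\leq N}\frac p{p-1}.
\]
For $q\in\cQ$ let
\[
\cE_q=\{qd:d\in\cD,\ q\nmid d,\ R/q<d\leq R\}.
\]
This is a subset of $\cD(N)$ with at most $R$ elements.

\begin{lemma}[A minorant and a majorant]\label{lemma:pointwise}
If $m=n+h_i$ with $n\in\cN$ and $1\leq i\leq k$, then
\[
L_R(m)^2-\sum_{q\in\cQ}L_{\cE_q}(m)^2\leq G(R)^2\,\ind(m)\leq L_R(m)^2.
\]
\end{lemma}

\begin{lemma}[Bounds for the main terms]\label{lemma:G}
Fix $0<t\leq1$. For large $N$ we have
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\frac13\sqrt t\,V\leq G(N^t)\leq2\sqrt t\,V$;
\item $\sum_{q\in\cQ}G(\cE_q)\leq0.97\,G(R)$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Mean values]\label{lemma:mean}
Let $\cF_1,\ldots,\cF_k\subseteq\cD(N)$. Suppose either that $q=1$, or that $q\in\cQ$ divides every element of $\cF_j$ for some $j$. Then, uniformly in $q$ and the sets $\cF_i$,
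\[
\frac WN\sum_{n\in\cN}\prod_{i=1}^kL_{\cF_i}(n+h_i)^2
=\prod_{i=1}^kG(\cF_i)+O\bigg(\frac{V^k}{qD_0}+N^{-0.99}\prod_{i=1}^k|\cF_i|^2\bigg).
\]
\end{lemma}

\begin{proof}[Proof of (Lemmas~\ref{lemma:pointwise}--\ref{lemma:mean} $\Rightarrow$ Proposition~\ref{prop:sieve})]
Put $Z=\prod_{i=1}^kG(R_i)$ and $\gamma_i=G(R_i)/G(R)$. Lemma~\ref{lemma:G}(i) gives $Z\gg V^k\geq1$ and $1/6\leq\sqrt{240}\,i\gamma_i\leq6$. Hence
\begin{equation}\label{eq:gamma}
\frac1{100i}\leq\gamma_i\leq\frac1{2i}.
\end{equation}
Multiply the inequalities of Lemma~\ref{lemma:pointwise} by $\gamma_i^2$ and use~\eqref{eq:constant}. For $m=n+h_i$ this gives
\begin{equation}\label{eq:swap}
\gamma_i^2\Big(L_R(m)^2-\sum_{q\in\cQ}L_{\cE_q}(m)^2\Big)\leq\ind(m)L_{R_i}(m)^2\leq\gamma_i^2L_R(m)^2.
\end{equation}
The other factors of $w(n)$ are non-negative, so we may use these bounds inside $w(n)$.

We are led to apply Lemma~\ref{lemma:mean} with $\cF_l=\cD(R_l)$ for each $l$, except that either at most two of these sets are replaced by $\cD(R)$, or one is replaced by $\cE_q$. Note that $\prod_lR_l^2\leq N^{0.004}$. In the first case the error is
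\[
\ll V^k/D_0+N^{-0.99+0.96+0.004}=o(Z).
\]
In the second case the error, summed over $q\in\cQ$ with the help of~\eqref{eq:M2}, is
\[
\ll V^k(\log\log N)/D_0+N^{-0.99+0.5+0.48+0.004}=o(Z).
\]
Since $\gamma_i^2G(R)=\gamma_iG(R_i)$, we obtain for every $i$, and every $j\neq i$,
\begin{align*}
\frac WN\sum_{n\in\cN}w(n)&=Z+o(Z),\\
\frac WN\sum_{n\in\cN}\ind(n+h_i)\,w(n)&\geq\gamma_i\bigg(1-\sum_{q\in\cQ}\frac{G(\cE_q)}{G(R)}\bigg)Z+o(Z),\\
\frac WN\sum_{n\in\cN}\ind(n+h_i)\ind(n+h_j)\,w(n)&\leq\gamma_i\gamma_jZ+o(Z).
\end{align*}
By Lemma~\ref{lemma:G}(ii) the bracket is at least $0.03$. The proposition now follows from~\eqref{eq:gamma}.
\end{proof}

\section{Sieve lemmas in one variable}\label{section:onevariable}

\begin{proof}[Proof of Lemma~\ref{lemma:pointwise}]
If $m\in\cA$, both inequalities follow from~\eqref{eq:constant}. Suppose that $m\notin\cA$. The upper bound is then trivial. Since $m\equiv1\pmod4$, it has at least two prime factors congruent to $3$ modulo $4$, counted with multiplicity. Let $q$ be the least of them. Since $0<m\leq4N$ and $(m,W)=1$, we have $q\in\cQ$.

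The sets $\cD(R)$ and $\cE_q$ are disjoint, and their union splits into the pairs $\{d,qd\}$ with $d\in\cD(R)$ and $q\nmid d$. Each pair satisfies $\psi_d(m)+\psi_{qd}(m)=0$, because $q\mid m$. Hence $L_R(m)=-L_{\cE_q}(m)$, and the left-hand side in the lemma is at most $0$.
\end{proof}

Both parts of Lemma~\ref{lemma:G} come from Chebyshev's device of writing $\log d=\sum_{p\mid d}\log p$, which is standard for sums of this kind.

\begin{proof}[Proof of Lemma~\ref{lemma:G}]
(i) Let $x=N^t$, let $P$ be the product of the primes of $\cP$ up to $x$, and put
\[
V_x=\sum_{d\mid P}\frac1{\varphi(d)}=\prod_{p\mid P}\Big(1+\frac1{p-1}\Big).
\]
By~\eqref{eq:M2} we have $V_x=(\sqrt t+o(1))V$. The difference $V_x-G(x)$ is the contribution of the divisors $d>x$, so~\eqref{eq:Mertens} gives
\[
0\leq(V_x-G(x))\log x\leq\sum_{d\mid P}\frac{\log d}{\varphi(d)}=V_x\sum_{p\mid P}\frac{\log p}{p}\leq\Big(\frac12\log x+O(1)\Big)V_x.
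\]
Thus $(\frac12-o(1))V_x\leq G(x)\leq V_x$, and (i) follows.

(ii) From the definition of $\cE_q$,
\[
G(\cE_q)\leq\frac{G(R)-G(R/q)}{q-1}.
\]
For $q>\sqrt R=N^{0.12}$ we bound the numerator by $G(R)$. By~\eqref{eq:M2}, these primes contribute at most $(\frac12\log\frac{25}6+o(1))G(R)$ in total.

Now let $q\leq\sqrt R$. Every $d>R/q$ has $\log d\geq\frac12\log R$. Writing $d=pu$ for each prime $p\mid d$, and then using~\eqref{eq:M1}, we find
\begin{align*}
\frac{\log R}2\big(G(R)-G(R/q)\big)
&\leq\sum_{\substack{d\in\cD\\ R/q<d\leq R}}\frac{\log d}{\varphi(d)}
\leq\sum_{u\in\cD(R)}\frac1{\varphi(u)}\sum_{\substack{p\in\cP\\ R/(qu)<p\leq R/u}}\frac{\log p}{p-1}\\
&\leq\Big(\frac12\log q+O(1)\Big)G(R).
\end{align*}
As $q>D_0$, this gives $G(R)-G(R/q)\leq(1+o(1))G(R)\log q/\log R$ uniformly in $q$. By~\eqref{eq:M1} again, these primes contribute at most
\[
(1+o(1))\frac{G(R)}{\log R}\sum_{q\in\cP,\ q\leq\sqrt R}\frac{\log q}{q-1}\leq\Big(\frac14+o(1)\Big)G(R).
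\]
Finally, $\frac14+\frac12\log\frac{25}6=0.9635\ldots<0.97$.
\end{proof}

\section{Proof of Lemma~\ref{lemma:mean}}\label{section:mean}

In this section $p$ runs over the primes of $\cP$ up to $N$. Expanding the squares gives one term for each tuple $(d_1,d_1',\ldots,d_k,d_k')$ with $d_i,d_i'\in\cF_i$. Let $\sigma(p)\in\{0,1\}^{2k}$ list the exponents of $p$ in the entries of the tuple. These vectors determine the tuple, and the corresponding term is
\[
f(n)=\prod_{i=1}^k\psi_{d_i}(n+h_i)\psi_{d_i'}(n+h_i)=\prod_pf_{p,\sigma(p)}(n),
\]
where for $\sigma=(\sigma_1,\sigma_1',\ldots,\sigma_k,\sigma_k')$ we put
\[
f_{p,\sigma}(n)=\prod_{i=1}^k\psi_p(n+h_i)^{\sigma_i+\sigma_i'}.
\]
Let $\alpha_p(\sigma)$ be the mean of $f_{p,\sigma}$ over the residue classes modulo $p$.

\subsection{Passing to complete sums}
Let $D$ be the least common multiple of the entries of the tuple. Then $f$ has period $D$, and $(D,W)=1$. We have $|\psi_p|\leq1$ and $\sum_{m\bmod p}|\psi_p(m)|=2$, so the Chinese remainder theorem gives
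\[
\sum_{n\bmod D}|f(n)|\leq2^{\omega(D)}\leq2^{2k\log N/\log D_0}=N^{o(1)}.
\]
Each class modulo $D$ contains $N/(WD)+O(1)$ elements of $\cN$, and $W=N^{o(1)}$. Hence
\[
\frac WN\sum_{n\in\cN}f(n)=\prod_p\alpha_p(\sigma(p))+O(N^{-0.99}).
\]
There are $\prod_i|\cF_i|^2$ tuples, so these errors add up to the second error term of the lemma.

\subsection{Comparison with independent shifts}
The means of $1$, $\psi_p$ and $\psi_p^2$ modulo $p$ are $1$, $0$ and $1/(p-1)$. Let $\beta_p(\sigma)\geq0$ be the product, over $1\leq i\leq k$, of the means of $\psi_p^{\sigma_i+\sigma_i'}$. Then $\prod_p\beta_p(\sigma(p))$ equals $\prod_i1/\varphi(d_i)$ if $d_i=d_i'$ for all $i$, and vanishes otherwise. Its sum over all tuples is therefore the main term $\prod_iG(\cF_i)$.

It remains to bound the cost of replacing $\alpha_p$ by $\beta_p$. We claim that
\begin{equation}\label{eq:local}
|\alpha_p(\sigma)-\beta_p(\sigma)|\ll p^{-2}.
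\end{equation}
If $\sigma_i+\sigma_i'>0$ for at most one $i$, the two numbers are equal. Suppose that there are at least two such $i$. Then $\beta_p(\sigma)\leq(p-1)^{-2}$. Since $D_0$ exceeds all the differences of the $h_i$, the prime $p$ divides at most one of the $n+h_i$. So $|f_{p,\sigma}|$ is at most $1/(p-1)$ on the $k$ classes $-h_i$, and at most $(p-1)^{-2}$ on the others. Thus $|\alpha_p(\sigma)|\leq(k+1)(p-1)^{-2}$, which proves~\eqref{eq:local}.

For each tuple, expanding the product gives
\begin{equation}\label{eq:expand}
\Big|\prod_p\alpha_p-\prod_p\beta_p\Big|\leq\prod_p\big(\beta_p+|\alpha_p-\beta_p|\big)-\prod_p\beta_p,
\end{equation}
where $\alpha_p$ and $\beta_p$ are evaluated at $\sigma(p)$. The right-hand side is non-negative for every choice of the vectors $\sigma(p)$. To bound its sum over the tuples, we may therefore let these vectors range independently over $\{0,1\}^{2k}$. When $q>1$ we keep the one condition that $\sigma(q)$ has $\sigma_j=\sigma_j'=1$. The sum of $\beta_p(\sigma)$ over the permitted $\sigma$ is
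\[
b_p=\Big(\frac p{p-1}\Big)^k\quad\text{if }p\neq q,\qquad\qquad b_p=\frac1p\Big(\frac p{p-1}\Big)^k\quad\text{if }p=q.
\]
Thus $\prod_pb_p=V^k/q$. Also $\sum_p1/(p^2b_p)\ll1/D_0$, since the term $p=q$, if present, is at most $1/q<1/D_0$, and every other term is at most $p^{-2}$. By~\eqref{eq:local}, the sum of~\eqref{eq:expand} over all tuples is at most
\[
\prod_p\big(b_p+O(p^{-2})\big)-\prod_pb_p
=\frac{V^k}q\bigg(\prod_p\Big(1+O\Big(\frac1{p^2b_p}\Big)\Big)-1\bigg)\ll\frac{V^k}{qD_0}.
\]
This is the first error term of the lemma. Lemma~\ref{lemma:mean} is proved, and with it Theorem~\ref{theo:main}.\qed

\end{document}
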